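# The anisotropic Ginzburg–Landau energy in negative degree: an expansion uniform in the elastic constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum of the planar Ginzburg–Landau energy with elastic constants $1\pm\delta$ and a Dirichlet datum of degree $-D<0$. We prove that it equals $DC_\delta\ln_+(\sqrt{1-\delta}/\varepsilon)+O(1)$ for all $\varepsilon>0$ and all $0\le\delta<1$. In the whole regime where the energy diverges, we identify the constant term with an error $o(1)$ uniform in $\delta$. We also show that minimizers converge to minimizers of a renormalized energy, even when one elastic constant tends to zero.

## 1. Introduction

Bethuel, Brezis and Hélein [1] expanded the minimal isotropic Ginzburg–Landau energy into a logarithm, a core energy and a renormalized energy. Colbert-Kelly and Phillips [4] treated unequal splay and bend constants in positive degree. In degree $-D<0$, Golovaty, Mironescu and Sternberg [7, Theorem 13.2] proved that the minimum is $K\ln(1/\varepsilon)+o(\ln(1/\varepsilon))$, with $K$ given by a minimization over partitions of the degree. Venkatraman [17, Theorem 4.3] recently computed $K$ for every anisotropy, with the same error term.

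These results keep the elastic constants fixed. When their ratio is of order $\varepsilon^2$, one obtains instead the model of Golovaty, Sternberg and Venkatraman [8], where the energy is bounded and domain walls appear. Slowly degenerating constants are considered in [3], under an energy bound that excludes negative vortices.

We determine the energy for all values of the parameters at once. Throughout the range where it diverges, we obtain the three-term expansion.

### 1.1. The problem

Let $\Omega\subset\mathbb R^2\simeq\mathbb C$ be smooth, bounded and simply connected, and let $g:\partial\Omega\to\mathbb S^1$ be smooth, of degree $-D<0$. For $\varepsilon>0$ and $0\le\delta<1$, set
$$m_{\varepsilon,\delta}=\min_{u\in H^1_g(\Omega;\mathbb C)}\int_\Omega\frac{1+\delta}2(\operatorname{div}u)^2+\frac{1-\delta}2(\operatorname{curl}u)^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}.$$
Any two positive elastic constants reduce to this case, after normalizing the energy and possibly replacing $u$ by $iu$. We use the parameters
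$$\kappa=1-\delta,\qquad \rho=\frac{\varepsilon}{\sqrt\kappa},\qquad \ell=\varepsilon\sqrt\kappa=\kappa\rho .$$
A wall has width $\ell$ and costs about $1/\rho$ per unit length. With $q(z)=|1-|z|^2|$, put
$$f_0(u)=\frac\kappa2|\nabla u|^2+\delta(\operatorname{div}u)^2,\qquad f(u)=f_0(u)+\frac{q(u)^2}{4\varepsilon^2}.$$
Let $F_0(u,U)$ and $F(u,U)$ be their integrals over $U$. Since $(\operatorname{div}u)^2+(\operatorname{curl}u)^2=|\nabla u|^2+2\det\nabla u$,
$$m_{\varepsilon,\delta}=\min_{H^1_g}F(\cdot,\Omega)-\pi\kappa D.\tag{1.1}$$
We also use $F_0=\int(\operatorname{div}u)^2$ at $\delta=1$.

### 1.2. The main results

For $\delta\in[0,1]$, let $a(s)=1+\delta\cos2s$. Define $\lambda>0$, $J$ and $C_\delta$ by
$$\int_0^{2\pi}\sqrt{\frac a{a+\lambda}}=\pi,\qquad J=\int_0^{2\pi}\big(\sqrt{a(a+\lambda)}-a\big),\qquad C_\delta=2J-\pi\lambda .$$
Then $C_0=\pi$. At $\delta=1$, we have $\lambda=2$ and $C_1=8-2\pi$. Let $\Psi_\delta$ be the inverse of $\Theta(s)=\int_s^{\pi/2}\sqrt{a/(a+\lambda)}$, and set
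$$\xi_\delta(re^{i\theta})=e^{i(\theta+\Psi_\delta(\theta))}.$$
This is the optimal homogeneous field of degree $-1$ from [17], and $C_\delta$ is its cost.

The *core energy* is $\gamma_\delta=I_\delta(\infty)-\pi\kappa$, where
$$I_\delta(R)=\min\{F(u,B_{R\rho}):\ u=\xi_\delta\text{ on }\partial B_{R\rho}\}-C_\delta\ln R .$$
This quantity is independent of $\rho$ and nonincreasing in $R$.

To define the *renormalized energy*, write $\|w\|_\delta^2=\|w\|_{L^2}^2+F_0(w)$. For distinct $z_1,\dots,z_D\in\Omega$, let $\Omega_r=\Omega\setminus\bigcup_j\overline B_r(z_j)$. Call $(w,\mathbf z)$ *admissible* if, on each $\Omega_r$ with $r$ small, $w$ is a $\|\cdot\|_\delta$-limit of smooth unit fields that equal $g$ on $\partial\Omega$ and have degree $-1$ around every $z_j$. For $\delta<1$, this is the usual class of unit fields that are $H^1$ away from the $z_j$, with this trace and these degrees. Set
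$$\mathbb W_\delta(w,\mathbf z)=\lim_{r\to0}\Big(F_0(w,\Omega_r)-DC_\delta\ln\frac1r\Big),\qquad W_\delta=\inf\mathbb W_\delta .$$
The limit exists in $(-\infty,\infty]$ by Lemma 5.1.

**Theorem 1.1.**

1. For every $\varepsilon>0$ and every $\delta\in[0,1)$,
$$\Big|m_{\varepsilon,\delta}-DC_\delta\ln_+\frac{\sqrt{1-\delta}}\varepsilon\Big|\le C(\Omega,g).$$
2. The function $\gamma_\delta$ is bounded on $[0,1)$, the function $W_\delta$ is finite and continuous on $[0,1]$, and
$$m_{\varepsilon,\delta}=DC_\delta\ln\frac{\sqrt{1-\delta}}\varepsilon+D\gamma_\delta+W_\delta+o(1)\qquad\text{as }\frac\varepsilon{\sqrt{1-\delta}}\to0,$$
uniformly in $\delta\in[0,1)$.

**Theorem 1.2.** Let $u_n$ be minimizers for parameters with $\rho_n\to0$ and $\delta_n\to\delta\in[0,1]$. A subsequence converges in $L^4(\Omega)$ to a field $u_*$. There are distinct points $z_1,\dots,z_D\in\Omega$ such that $(u_*,\mathbf z)$ is admissible and minimizes $\mathbb W_\delta$.

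By item 1, the condition $\rho\to0$ is equivalent to $m_{\varepsilon,\delta}\to\infty$. If $1-\delta=\varepsilon^\alpha$ with $\alpha>0$, then
$$\frac{m_{\varepsilon,\delta}}{\ln(1/\varepsilon)}\to D(8-2\pi)\Big(1-\frac\alpha2\Big)_+ .$$
Thus even the leading term in [7, 17] changes in the joint limit. We obtain no rate in item 2, and we do not claim that $\gamma_\delta$ has a limit as $\delta\to1$.

The difficulty is that the energy gives no uniform control on $\nabla u$, or on the energy of $u/|u|$. Moreover, the logarithmic cost of a positive vortex vanishes as $\delta\to1$. Section 3 replaces the gradient bound by a fractional estimate. Section 4 selects $D$ vortices by a matching argument and proves item 1. Section 5 identifies the blow-ups at these vortices. Section 6 shows how to change boundary values at a cost $o(1)$, uniformly in $\delta$. Section 7 completes the proofs.

Our lower bounds adapt the calibration of [17]. Other borrowed ideas are credited where they are used.

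## 2. Preliminaries

The generic constants $c,C>0$ never depend on $\varepsilon$ or $\delta$. We write $A_{r,R}(x)=B_R(x)\setminus\overline B_r(x)$ and $z\wedge z'=\operatorname{Im}(\bar zz')$. We denote by $u^h$ the convolution of $u$ with a standard mollifier supported in $B_h$. We fix a smooth radial function $0\le\beta\le1$, equal to $1$ near $\mathbb S^1$ and supported in $\{1/2<|z|<5/4\}$.

The *rotations* $u\mapsto e^{i\alpha}u(e^{-i\alpha}\cdot)$ preserve $F$. So does $u\mapsto u(r\,\cdot)$, if $\rho$ is replaced by $\rho/r$. We have
$$(\operatorname{div}u)^2\le4f(u),\qquad q(u)|\nabla u|\le2\rho f(u).\tag{2.1}$$
The current $j(u)=u\wedge\nabla u$ satisfies
$$j_1=\operatorname{div}(u_2u)-2u_2\operatorname{div}u,\qquad j_2=2u_1\operatorname{div}u-\operatorname{div}(u_1u).\tag{2.2}$$
This defines $j(u)$ as a distribution whenever $u$ and $\operatorname{div}u$ are in $L^2$. It is continuous under strong $L^2$ convergence of $u$ together with weak $L^2$ convergence of $\operatorname{div}u$.

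In polar coordinates, with $t=\ln r$ and $v=\mu e^{i(\theta+\psi)}$,
$$r\operatorname{div}v=\mu\big((1+\psi_\theta)\cos\psi-\psi_t\sin\psi\big)+\mu_t\cos\psi+\mu_\theta\sin\psi.\tag{2.3}$$
Since $\Psi_\delta'=-\sqrt{1+\lambda/a(\Psi_\delta)}$, it follows that
$$r^2f_0(\xi_\delta)=\tfrac12\big(\sqrt{a+\lambda}-\sqrt a\big)^2(\Psi_\delta),\qquad F_0(\xi_\delta,A_{r,R})=C_\delta\ln\frac Rr.\tag{2.4}$$
In particular $C_\delta>0$. Also $J<\pi\lambda$, that is, $J>C_\delta$. All these objects depend continuously on $\delta\in[0,1]$, with the uniform norm for $\Psi_\delta$. Hence
$$C_\delta\ge c,\qquad J-C_\delta\ge c.\tag{2.5}$$
The phase $\theta+\Psi_\delta(\theta)$ decreases, and it equals $\pi/2-\theta$ on $\frac\pi4\mathbb Z$. Therefore
$$\text{the tangential component of $\xi_\delta$ on $\partial[-1,1]^2$ has modulus at least }1/\sqrt2.\tag{2.6}$$

**Lemma 2.1.** The function $I_\delta$ is nonincreasing, and $I_\delta(8)\le C$. For some $r_*=r_*(\Omega,D)>0$,
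$$m_{\varepsilon,\delta}\le DC_\delta\ln\frac1\rho+DI_\delta(r_*/\rho)+C.\tag{2.7}$$
Consequently $m_{\varepsilon,\delta}\le DC_\delta\ln_+(1/\rho)+C$.

*Proof.* Monotonicity follows by extending a competitor by $\xi_\delta$.

We can join $\xi_0$ and $\xi_\delta$ across $A_{1,2}$, in either order, with energy at most $C$. Indeed, let $\psi$ interpolate linearly in $r$ between $\Psi_0$ and $\Psi_\delta$. These functions agree on $\frac\pi4\mathbb Z$, and $|\Psi_0'|=2\le2|\Psi_\delta'|$. Hence $|\cos\psi|\le2|\cos\Psi_\delta|$, and so $a(\psi)\le4a(\Psi_\delta)$. Thus $a(\psi)\psi_\theta^2\le C$, and (2.3) gives the claim.

Next take $\rho=1$, so that $\varepsilon^2=\kappa$. Set
$$U=(\operatorname{sgn}x_2\,\sin b,\ \operatorname{sgn}x_1\,\cos b),\qquad b=\min(|x|,1)\arctan|x_2/x_1|.$$
This unit field equals $\xi_0$ outside $B_1$ and is Lipschitz in each quadrant. Its jumps are tangential, so $\operatorname{div}U$ is bounded.

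Let $u=U+\chi(U^\kappa-U)$, with $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_2$. Then $\operatorname{div}u$ is bounded. Within distance $\kappa$ of the jumps, $|\nabla u|\le C/\kappa$ and $q(u)\le C$. Elsewhere, $|\nabla u|\le C$ and $q(u)\le C\kappa$. Hence $F(u,B_4)\le C$, and the preceding paragraph gives $I_\delta(8)\le C$.

For (2.7), place minimizers for $I_\delta(r_*/\rho)$ in $D$ well separated discs of radius $r_*$. Join each to $\xi_0$, and complete with a fixed smooth unit field. The last assertion follows for $\rho\le r_*/8$, and then for all $\rho$ by monotonicity in $\varepsilon$. ∎

## 3. A priori estimates uniform in $\delta$

**Lemma 3.1.** Let $U'\Subset U$ be bounded open sets, $\rho\le1$ and $F(u,U)\le K$. For $|y|\le\frac12\operatorname{dist}(U',\partial U)$,
$$\int_{U'}|u(x+y)-u(x)|^4\,dx\le C(K,U,U')\,(|y|^2+\rho|y|+\varepsilon^2).\tag{3.1}$$

**Lemma 3.2.** Let $\rho_n\to0$ and $\delta_n\to\delta\in[0,1]$, and let $u_n$ have locally bounded energy in $U$. A subsequence converges in $L^4_{\rm loc}$ to a unit field $w$, and:

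1. $F_0(w,U')\le\liminf F(u_n,U')$ for every open $U'\Subset U$.
2. $\operatorname{curl}j(w)\ge0$.
3. If $\operatorname{curl}j(w)=0$, then on each $U'\Subset U$ the fields $w^h/|w^h|$ are smooth for small $h$ and converge to $w$ in $\|\cdot\|_\delta$.

The proofs use the Jin–Kohn entropies [11], their quartic coercivity [13], and an interaction identity of the kind used in [9, 6]. For unit fields, a cubic estimate of order $1/2$ is proved in [2]. That paper also shows that mollification and projection preserve the limiting energy when the left side of (3.1) is $o(|y|^2)$.

We shall often use (3.1) through the quantity
$$o_h(x)=\frac1{|B_h|}\int_{B_h(x)}\big(|u-u_{B_h(x)}|^2+q(u)\big),$$
where $u_B$ is the mean of $u$ over $B$. Locally, under the hypotheses of Lemma 3.1,
$$\int o_h^2\le C(K)(h+\rho)^2,\qquad o_h(x)^2\le\frac C{h^2}\int_{B_h(x)}o_{2h}^2.\tag{3.2}$$
Moreover,
$$q(u^h)+h\big|\nabla_{x,h}|u^h|^2\big|+h^2|\nabla_{x,h}u^h|^2\le Co_h.\tag{3.3}$$
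To see this, differentiate $u^h=z+(u-z)^h$ and
$$|u^h|^2-1=(|u|^2-1)^h-(|u-z|^2)^h+|(u-z)^h|^2$$
with $z$ constant, and then take $z=u_{B_h(x)}$.

*Proof of Lemma 3.1.* By rotation, take $y=he_1$ with $h>0$. Write
$$\phi^+=\phi(\cdot+he_1),\qquad[\phi]=\phi^+-\phi,\qquad\langle u\rangle=\int_0^1u(\cdot+she_1)\,ds,\qquad\hat q=q(u)+q(u^+).$$

*Step 1. The entropies.* Set
$$P(z)=\beta(z)\frac{z^3}3,\quad Q(z)=\beta(z)(2-|z|^2)z,\quad\Sigma_1=\frac{P-Q}2,\quad\Sigma_2=\frac{P+Q}{2i},$$
and evaluate them at $u$. Since $\operatorname{div}u=\partial_zu+\partial_{\bar z}\bar u$,
$$N:=\partial_1\Sigma_1+\partial_2\Sigma_2=\partial_zP-\partial_{\bar z}Q=\beta(u)u^2\operatorname{div}u+O(q(u)|\nabla u|).\tag{3.4}$$
Where $\beta=1$, the error is exactly $2(|u|^2-1)\partial_{\bar z}u$.

Let $\Delta=[\Sigma_1]\wedge[\Sigma_2]=\frac14(|[Q]|^2-|[P]|^2)$. If $u$ and $u^+$ are unit vectors at distance $s$, then
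$$4\Delta=s^2-\frac{s^2(3-s^2)^2}9=\frac{s^4(6-s^2)}9\ge\frac29s^4 .$$
In general, let $s$ be the distance between nearest points to $u$ and $u^+$ on $\mathbb S^1$. For unit $e,e'$, we have $|be-b'e'|^2=(b-b')^2+bb'|e-e'|^2$. So the formula for $4\Delta$ holds up to $O(\hat qs^2+\hat q^2)$, and
$$\Delta\ge c|[u]|^4-C\hat q^2.\tag{3.5}$$

*Step 2. An identity.* Direct differentiation gives
$$\partial_h\Delta=\sum_{k=1}^2\partial_k\big([\Sigma_k]\wedge\Sigma_2^+\big)+N\wedge\Sigma_2^+-N^+\wedge\Sigma_2 .$$
Define
$$\begin{aligned}R_k&=[\Sigma_k]\wedge\Sigma_2^++\tfrac13(u_1+u_1^+)[u_k]-\tfrac13\mathbf 1_{k=2}\,(u-\langle u\rangle)\wedge[u],\\ T&=N\wedge\Sigma_2^+-N^+\wedge\Sigma_2-\tfrac23[u_1\operatorname{div}u].\end{aligned}$$
We have $(u_1+u_1^+)[u]=[u_1u]+(0,u\wedge[u])$ and $\langle u\rangle\wedge[u]=hj_1(\langle u\rangle)$. With (2.2), this yields
$$\partial_h\Delta=\tfrac13\big([j_2(u)]-h\,\partial_2j_1(\langle u\rangle)\big)+\operatorname{div}R+T.\tag{3.6}$$

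*Step 3. The remainders.* Along $\mathbb S^1$, we have $d\Sigma_k=z^2dz_k$ and $z^2\wedge\Sigma_2=-\frac23z_1$. Suppose first that $|u|=1$ and $N=u^2\operatorname{div}u$.

The expression
$$\tfrac12[\Sigma_k]\wedge(\Sigma_2+\Sigma_2^+)+\tfrac13(u_1+u_1^+)[u_k]$$
is antisymmetric in $(u,u^+)$ and has no first-order term. It is therefore $O(|[u]|^3)$. It differs from the first two terms of $R_k$ by $\Delta/2$ or by $0$. The last term of $R_2$ is a multiple of the mean signed area of triangles inscribed in $\mathbb S^1$, so it is cubic too.

Next,
$$T=S(u,u^+)\operatorname{div}u-S(u^+,u)\operatorname{div}u^+,\qquad S(z,z')=z^2\wedge(\Sigma_2(z')-\Sigma_2(z)).$$
Here $S=O(|z-z'|^2)$, and its antisymmetric part is cubic. Thus, for unit fields,
$$\begin{aligned}|R|&\le C|[u]|^3+C\int_0^1|u(\cdot+she_1)-u|^3ds,\\ |T|&\le C|[u]|^2\,|[\operatorname{div}u]|+C|[u]|^3|\operatorname{div}u|.\end{aligned}\tag{3.7}$$

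For general $u$, compare with nearest points on $\mathbb S^1$. Both $\operatorname{dist}(z,\mathbb S^1)$ and its square are at most $q(z)$. Using (3.4), we find
$$\begin{aligned}|R|&\le C\big(|[u]|^2+|u-\langle u\rangle|^2+\hat q\big),\\ |T|&\le C(|[u]|^2+\hat q)(|\operatorname{div}u|+|\operatorname{div}u^+|)+Cq(u)|\nabla u|+Cq(u^+)|\nabla u^+|.\end{aligned}$$

*Step 4. Conclusion.* Let $\chi$ be a cutoff equal to $1$ on $U'$, and set
$$X=\sup_{0\le h'\le h}\int\chi^2|u(\cdot+h'e_1)-u|^4.$$
Test (3.6) against $\chi^2$. By (2.2), the current terms contribute $O(h)$. By (2.1) and Cauchy–Schwarz, $R$ and $T$ contribute $O(\sqrt X+\rho)$. Integrating in $h$ and using (3.5), we obtain $X\le C\varepsilon^2+Ch(h+\sqrt X+\rho)$. This proves (3.1). ∎

*Proof of Lemma 3.2.* Compactness follows from (3.1), and item 1 from convexity. The limit satisfies $\int_{U'}|[w]|^4\le Ch^2$. By (2.1) and (3.4), the integrated form of (3.6) passes to the limit, with $N=w^2\operatorname{div}w$.

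For $w$, the bounds (3.7) give, locally,
$$\|R\|_1=O(h^{3/2}),\qquad\|T\|_1\le Ch\big(\|[\operatorname{div}w]\|_2+\|[w]\operatorname{div}w\|_2\big)=o(h).$$
Therefore $h^{-2}\Delta\to\frac16\operatorname{curl}j(w)$ in distributions as $h\to0$. Item 2 follows from (3.5).

If this limit vanishes, then $\int_{U'}|[w]|^4=o(h^2)$, and the same holds in every direction. By dominated convergence over the directions, $o_h/h\to0$ in $L^2_{\rm loc}$. By (3.2) and (3.3), $|w^h|\to1$ locally uniformly and $\nabla|w^h|\to0$ in $L^2_{\rm loc}$. This gives item 3. ∎

## 4. Bad discs and the energy up to a bounded error

Extend $g$ to a smooth unit field on $\mathbb R^2\setminus\Omega$ with bounded gradient. Extend each $u\in H^1_g$ by this field. In this section $\rho$ is small and $v=u^\rho$. By Jensen's inequality,
$$F_0(v,A_{r_1,r_2})\le F(u,A_{r_1-\rho,r_2+\rho}).\tag{4.1}$$

The calibration of [17] loses smoothness as $\delta\to1$, so we regularize it. For $0\le\tau\le1$, set
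$$\omega_\tau=1-\sqrt{1+\frac\lambda{a+\tau^2}},\qquad p_\tau(s)=2\delta\,\omega_\tau(s)\cos s,$$
$$G_\tau(s)=\int_0^sp_\tau(s')\sin s'\,ds',\qquad J_\tau=-\int_0^{2\pi}a\omega_\tau .$$
The function $G_\tau$ is periodic, since its derivative is odd and periodic. From $a\ge\cos^2s$ and $|a'|\le C\sqrt a$, we get
$$\begin{gathered}|p_\tau|+a\omega_\tau^2\le C,\qquad|\partial_sp_\tau|\le\frac C\tau,\qquad|\tau\partial_\tau p_\tau|\le\frac{C\tau^2}{\cos^2s+\tau^2},\\ |\tau\partial_\tau G_\tau|\le C\tau,\qquad c\le J_\tau=J+O(\tau).\end{gathered}\tag{4.2}$$
By dominated convergence, $G_\tau$ depends continuously on $(\delta,\tau)\in[0,1]^2$ in the uniform norm. Also,
$$a\omega_\tau-\frac12a\omega_\tau^2=-\frac\lambda2+\frac{\lambda\tau^2}{2(a+\tau^2)}.\tag{4.3}$$

Given a center $x$, write $v=\mu e^{i(\theta+\psi)}$ where $v\ne0$. With $\tau=\tau(r)=(\rho/r)^{1/4}$, define
$$d(r)=\frac1{2\pi}\int_0^{2\pi}\beta(v)(1+\psi_\theta)\,d\theta,$$
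$$\mathcal G(r)=\int_0^{2\pi}\beta(v)\big(G_\tau(\psi)-(\mu-1)p_\tau(\psi)\cos\psi\big)d\theta .$$
The function $\mathcal G$ is bounded by an absolute constant. If $\beta(v)=1$ on $\partial B_r(x)$, then $d(r)$ is the degree of $v$ there.

Call $r$ a *$K$-light radius at $x$* if $r\ge100\rho$ and $F(u,A_{r/8,8r}(x))\le K$.

**Lemma 4.1.** If every $r\in[r_1,r_2]$ is $K$-light at $x$, then
$$F_0(v,A_{r_1,r_2}(x))\ge\int_{r_1}^{r_2}\big(J_\tau(1-d(r))-\pi\lambda\big)\frac{dr}r+\mathcal G(r_1)-\mathcal G(r_2)-C(K)\Big(\frac\rho{r_1}\Big)^{1/4}.$$

*Proof.* We omit the index $\tau$ on $\omega$, $p$ and $G$. Young's inequality and (2.3) give
$$\begin{aligned}r^2f_0(v)&\ge\beta\big(\kappa\mu\omega(1+\psi_\theta)+p\,r\operatorname{div}v-\tfrac12a\omega^2\big)\\&=\beta\big(\mu a\omega-\tfrac12a\omega^2+\mu a\omega\psi_\theta-\mu p\sin\psi\,\psi_t+p(\mu_t\cos\psi+\mu_\theta\sin\psi)\big).\end{aligned}$$
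Write $\equiv$ for equality up to $\theta$-derivatives of periodic functions and errors $O\big(\tau+\tau^{-1}q(v)(1+r|\nabla v|)\big)$. Derivatives of $\beta$ are supported where $q(v)\ge c$, and $a\omega+J_\tau/(2\pi)$ has a periodic primitive. Hence (4.2) and (4.3) give
$$\begin{aligned}\beta(\mu a\omega-\tfrac12a\omega^2)&\equiv a\omega-\tfrac12a\omega^2\ge-\lambda/2,\\ \beta\mu a\omega\psi_\theta&\equiv\tfrac{J_\tau}{2\pi}\big(1-\beta(1+\psi_\theta)\big),\\ -\beta\mu p\sin\psi\,\psi_t&\equiv-\partial_t(\beta G(\psi)),\\ \beta p(\mu_t\cos\psi+\mu_\theta\sin\psi)&\equiv\partial_t\big(\beta(\mu-1)p\cos\psi\big).\end{aligned}$$
After rescaling, (3.2), (3.3) and Hölder's inequality show that, for a $K$-light radius $r$,
$$\iint_{A_{r,2r}}q(v)(1+r|\nabla v|)\,dt\,d\theta\le C(K)(\rho/r)^{1/2}.\tag{4.4}$$
The error on this ring is thus at most $C(K)(\rho/r)^{1/4}$. Summing over dyadic rings proves the lemma. ∎

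The next lemma selects the $D$ essential vortices. It uses the classical stable matching of two point sets by distance; see, for example, [10].

**Lemma 4.2.** There are points $z_1,\dots,z_D$ within distance $\rho$ of $\Omega$, called the *marks*, with the following property. If $x$ is a mark, $r$ is $K$-light at $x$, and $B_r(x)$ contains at least $k$ marks, then
$$\int_r^{2r}(d(s)+k)_+\frac{ds}s\le C(K)\frac\rho r .$$

*Proof.* Choose a regular value of $v$ in $B_{1/4}$, and give each of its finitely many preimages the sign of the Jacobian. There are $D$ more negative points than positive ones. Repeatedly pair off and remove a closest pair of points of opposite signs. The $D$ remaining points are the marks.

Let $L(z)$ be the distance from $z$ to its partner, with $L=\infty$ at the marks. By construction,
$$|z'-z|\ge\min(L(z'),L(z))\qquad\text{for $z'$ positive and $z$ negative}.\tag{4.5}$$

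Rescale so that $x=0$ and $r=1$. Call a point *bad* if $o_\rho>c_0$ there. By (3.3), we can fix $c_0$ so that $v$ lies in the interior of $\{\beta=1\}$ at all other points. By (3.2) and (3.3), the bad points of $A_{1/2,9/2}$ are covered by at most $C(K)$ *bad discs* of radius $\rho$, and $|\nabla v|\le C(K)/\rho$ in this annulus. The gradient bound proves the lemma unless $\rho$ is small in terms of $K$, which we now assume.

*Claim. Every negative point $z$ with $1\le|z|\le4$ satisfies $L(z)\le C(K)\rho$.*

Consider the radii $100\rho<s<\min(L(z),1/16)$. They are $K$-light at $z$. Discard those for which $\overline A_{s,2s}(z)$ meets a bad disc. This removes at most $C(K)$ intervals, each of bounded logarithmic length.

Let $s$ be a remaining radius. By (4.5), each positive $z'\in B_s(z)$ has $L(z')<s$. Its partner is therefore different from $z$ and lies in $B_{2s}(z)$, hence in $B_s(z)$. Thus the degree of $v$ on $\partial B_s(z)$ is at most $-1$. Lemma 4.1, (4.1) and (2.5) now bound the logarithmic length of each remaining interval by $C(K)$. The claim follows.

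Let $1\le s\le2$. Since $0$ is a mark, (4.5) shows that each positive point of $B_s$ has its partner in $B_4$. Suppose that $\partial B_s$ is farther than $C(K)\rho$ from the bad discs. By the claim, all these partners then lie in $B_s$, so $d(s)\le-k$.

The other radii have measure at most $C(K)\rho$. Finally, Stokes' formula bounds the oscillation of $d$ on $[1,2]$ by the integral of $C|\nabla v|^2$ over the bad set. This integral is at most $C(K)$, which completes the proof. ∎

Suppose that $x$ is a mark, that $B_{r_1}(x)$ contains $k$ marks, and that all radii in $[r_1,r_2]$ are $K$-light at $x$. The two lemmas and (4.1) give
$$\begin{aligned}F(u,A_{r_1-\rho,r_2+\rho}(x))\ge{}&(C_\delta+(k-1)J)\ln\frac{r_2}{r_1}+c\int_{r_1}^{r_2}|d+k|\frac{dr}r\\&+\mathcal G(r_1)-\mathcal G(r_2)-C(K)(\rho/r_1)^{1/4}.\end{aligned}\tag{4.6}$$
We next remove the lightness assumption.

**Lemma 4.3.** If $x$ is a mark, $\rho\le r_1<r_2$, and $B_{r_1}(x)$ contains $k$ marks, then
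$$F(u,A_{r_1,r_2}(x))\ge(C_\delta+(k-1)J)\ln\frac{r_2}{r_1}-C.$$

*Proof.* Divide the annulus into dyadic rings. Let $H$ be the number of *heavy* rings, those with energy greater than a constant $K_0$. Set aside the heavy rings, the ten rings on either side of each, and the ten rings at each end of the annulus.

The other rings form at most $H+1$ runs of $7K_0$-light radii. Apply (4.6) to each run. The missing rings and the terms $\mathcal G$ cause a loss of at most $C'(H+1)$, with $C'$ independent of $K_0$. The last terms in (4.6) sum to at most $C(K_0)$. The heavy rings, which have not been used, contribute at least $K_0H$. Take $K_0=C'$. ∎

*Proof of Theorem 1.1, item 1.* By Lemma 2.1 and $m_{\varepsilon,\delta}\ge0$, it suffices to prove the lower bound for small $\rho$.

Remove from $(\rho,1)$ the radii $r$ for which some distance between marks lies in $[r/2,4r]$. This removes at most $D^2$ intervals, each of logarithmic length at most $\ln8$. On each remaining interval $(r_1,r_2)$, the marks split into clusters of diameter at most $r_1/2$, at mutual distance at least $4r_2$. Center an annulus $A_{r_1,r_2}$ at one mark of each cluster. All the annuli so obtained are disjoint.

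We have $C_\delta+(k-1)J=kC_\delta+(k-1)(J-C_\delta)$. The extension outside $\Omega$ contributes only $O(1)$. Thus Lemma 4.3 and (2.5) yield
$$F(u,\Omega)\ge DC_\delta\ln\frac1\rho+c\ln_+\frac1{\max(\rho,\mathbf m)}-C,\qquad\mathbf m=\min_{i\ne j}|z_i-z_j|,\tag{4.7}$$
with $\mathbf m=1$ if $D=1$. ∎

Together with (2.7), this shows that $I_\delta(\infty)\ge-C$. Hence $\gamma_\delta$ is bounded.

**Corollary 4.4.** There is $r_0>0$ such that, for small $\rho$, the marks of a minimizer $u$ are at mutual distance at least $2r_0$. For $\rho\le r_1<r_2\le r_0$,
$$F(u,A_{r_1,r_2}(z_j))\le C_\delta\ln\frac{r_2}{r_1}+C,\qquad F\Big(u,\Omega\setminus\bigcup_jB_{r_0}(z_j)\Big)\le C.\tag{4.8}$$
Around each mark,
$$\int_{100\rho}^{r_0/8}|d(r)+1|\frac{dr}r\le C.\tag{4.9}$$

*Proof.* The separation follows from (4.7) and Lemma 2.1. For (4.8), subtract from the upper bound the estimates of Lemma 4.3 on the complementary annuli. All radii in (4.9) are then $C$-light, and (4.6) gives (4.9). ∎

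## 5. Zoom near the vortices

Call a unit field on a punctured disc or plane *regular* if, on each compactly contained annulus, it is a $\|\cdot\|_\delta$-limit of smooth unit fields of degree $-1$. For $w=e^{i(\theta+\psi)}$, set
$$\mathcal G_w(r)=\int_0^{2\pi}G_0(\psi)\,d\theta.$$
All rotations of $\xi_\delta$ give the same constant value, denoted by $\mathcal G_*$.

**Lemma 5.1.** Let $\delta\in[0,1]$, and let $w$ be regular in $B_2\setminus\{0\}$. Then
$$H(r)=F_0(w,A_{r,1})+C_\delta\ln r$$
has a limit in $(-\infty,\infty]$ as $r\to0$. If the limit is finite, every sequence $r_k\to0$ has a subsequence along which $w(r_k\cdot)$ converges in $L^2_{\rm loc}$ to a rotation of $\xi_\delta$.

*Proof. Step 1. The defect.* For constant $\tau>0$, set
$$\mathcal D_\tau=\frac\kappa2\big(\psi_t^2+(1+\psi_\theta-\omega_\tau)^2\big)+\delta(r\operatorname{div}w-\omega_\tau\cos\psi)^2+\frac{\lambda\tau^2}{2(a+\tau^2)} .$$
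For smooth unit fields, (2.3) and (4.3) give
$$r^2f_0=\mathcal D_\tau-\frac\lambda2+a\omega_\tau\psi_\theta-\partial_tG_\tau(\psi).$$
Integrate, pass to the limit along the approximating fields, and let $\tau\to0$. For $r_1<r_2$ outside a null set, we obtain
$$F_0(w,A_{r_1,r_2})-C_\delta\ln\frac{r_2}{r_1}-\mathcal G_w(r_1)+\mathcal G_w(r_2)=\lim_{\tau\to0}\iint_{A_{r_1,r_2}}\mathcal D_\tau\,dt\,d\theta\ge0.\tag{5.1}$$
Thus $H-\mathcal G_w$ is essentially nonincreasing in $r$. If it tends to $+\infty$ as $r\to0$, so does $H$. Assume from now on that its limit is finite.

The fields $w(r_k\cdot)$ have locally bounded energy. Apply Lemma 3.2 to close smooth approximations of them, with $\delta_k<1$ sufficiently close to $\delta$. A subsequence converges to a field $w_0$. Its current is curl-free and has circulation $-2\pi$, so $w_0$ is regular. By lower semicontinuity, both sides of (5.1) vanish for $w_0$.

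*Step 2. The case $\delta<1$.* The phase of $w_0$ satisfies $\psi_t=0$ and $\psi_\theta=\omega_0(\psi)-1=1/\Theta'(\psi)$. Hence $\psi=\Psi_\delta(\theta-\alpha)$ for some $\alpha$.

*Step 3. The case $\delta=1$.* Now we only know that, almost everywhere,
$$\cos\psi\ne0,\qquad r\operatorname{div}w_0-\cos\psi=\frac{\cos\psi}{\Theta'(\psi)}.\tag{5.2}$$
Lift smooth approximations of $w_0$ to the $(t,\theta)$-plane. By (2.2), the gradients of their phases converge in $H^{-1}_{\rm loc}$. Nečas's inequality [15] states that $\inf_{b\in\mathbb R}\|\phi-b\|_{L^2}\le C\|\nabla\phi\|_{H^{-1}}$ on a rectangle. After subtracting multiples of $2\pi$ and extracting, the phases therefore converge to a lifting $\psi\in L^2_{\rm loc}(\mathbb R^2)$.

As in [12], consider $V(t,\theta,s)=\mathbf 1_{\psi(t,\theta)>s}$. The chain rule for the approximations passes to the limit and gives
$$\cos s\,V_\theta-\sin s\,V_t=(r\operatorname{div}w_0-\cos\psi)\,\delta_{s=\psi},\qquad V_s=-\delta_{s=\psi},$$
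where $\delta_{s=\psi}$ is the Dirac mass. By (5.2), wherever $\cos s\ne0$,
$$V_s+\Theta'(s)V_\theta+\Xi'(s)V_t=0,\qquad\Xi'(s):=\frac{\operatorname{sgn}(\cos s)\sin s}{\sqrt{1+\cos^2s}}.$$
The set $\{\cos\psi=0\}$ is null, so $s\mapsto V(\cdot,s)$ is $L^1_{\rm loc}$-continuous at the zeros of $\cos s$. Consequently, with $\Xi$ a Lipschitz primitive of $\Xi'$,
$$V=V_0(t-\Xi(s),\theta-\Theta(s))$$
for a single function $V_0$.

Since $V_s\le0$, we have $\Xi'(s)\partial_1V_0+\Theta'(s)\partial_2V_0\ge0$ whenever $\cos s\ne0$. Let $s\to\pi/2$ from both sides. Then $\Theta'\to0$ and $\Xi'\to\pm1$. It follows that $\partial_1V_0=0$, and then that $\partial_2V_0\le0$. The function $V_0$ is nonconstant and takes only the values $0$ and $1$. So $V=\mathbf 1_{\theta-\Theta(s)<\alpha}$ for some $\alpha$, that is, $\psi=\Psi_1(\theta-\alpha)$.

*Step 4. The limit of $H$.* Along a further subsequence, $\mathcal G_w(r_kr)\to\mathcal G_*$ for almost every $r$. For such $r$, $H(r_kr)$ tends to a number independent of $r$ and of the sequence. Let $r\to1$ from both sides and use the monotonicity of $F_0(w,A_{r,1})$. Then $H(r_k)$ has the same limit. ∎

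**Remark 5.2.** Identity (5.1) is a form of the calibration in [17]. It implies that $\xi_\delta$ minimizes $F_0$ on every annulus among unit fields with the same boundary values. This disagrees with the third item of Theorem 1.1 in the preprint [5], which we do not use.

For the rest of the section, let $u_n$ be as in Theorem 1.2, with marks $z_{n,j}\to z_j$. By Corollary 4.4 and Lemma 3.2, we may assume that $u_n\to u_*$ in $L^4_{\rm loc}$ away from the distinct points $z_j$. Since $|u_n|^2\to1$ in $L^2$, the convergence holds in $L^4(\Omega)$.

**Lemma 5.3.**

1. Fix $j$, and let $\rho_n\le s_n'\ll s_n''\le r_0$. Along a subsequence, there are scales $s_n'\ll s_n\ll s_n''$ such that $u_n(z_{n,j}+s_n\cdot)$ converges in $L^2_{\rm loc}(\mathbb R^2\setminus\{0\})$ to a rotation of $\xi_\delta$.
2. The points $z_j$ lie in $\Omega$, the pair $(u_*,\mathbf z)$ is admissible, and $\mathbb W_\delta(u_*,\mathbf z)<\infty$.

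*Proof.* 1. Let $w$ be a limit of $u_n(z_{n,j}+\sqrt{s_n's_n''}\,\cdot)$. At this scale, the mollified fields $v_n$ are locally bounded. By (4.4), the difference $\beta(v_n)j(v_n)/|v_n|^2-j(v_n)$ tends to zero in $L^1_{\rm loc}$. Also $j(v_n)\to j(w)$, by (2.2). Thus (4.9) implies
$$\Big|\langle j(w),\chi'(r)e_\theta\rangle+2\pi\int_0^\infty\chi'\,dr\Big|\le C\sup_r r|\chi'(r)|\tag{5.3}$$
whenever $\chi'$ is smooth and compactly supported in $(0,\infty)$.

Take compactly supported logarithmic cutoffs $\chi$ tending to $1$. Then (5.3) shows that the nonnegative measure $\operatorname{curl}j(w)$ vanishes. A cutoff going slowly from $0$ to $1$ shows that the circulation of $j(w)$ is $-2\pi$. Hence $w$ is regular, by Lemma 3.2. By (4.8), the limit in Lemma 5.1 is finite. That lemma and a diagonal argument give $s_n$.

2. If $z_j\in\partial\Omega$, apply item 1 with $s_n'=\rho_n+\operatorname{dist}(z_{n,j},\partial\Omega)$ and $s_n''=r_0$. The limit is constant on a half-plane, which is impossible for a rotation of $\xi_\delta$. So $z_j\in\Omega$.

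Estimate (5.3) also holds for $u_*$ near each $z_j$. Test $\operatorname{curl}j(u_*)$ with a function that has logarithmic cutoffs at the $z_j$ and a fixed cutoff far outside $\Omega$. The degree at infinity is $-D$, so the contributions cancel in the limit. Hence $\operatorname{curl}j(u_*)=0$ off the $z_j$, and each circulation is $-2\pi$. By Lemma 3.2, the fields $w_h=u_*^h/|u_*^h|$ approximate $u_*$ near $\overline\Omega_r$, and they have the required degrees.

It remains to correct their boundary values. Let $\Phi=\mathrm{id}+\sigma X$, where $X$ is smooth, supported near $\partial\Omega$, and equal to the outer normal on $\partial\Omega$. Let $\tilde w$ be the normalization of $D\Phi^T\,w_h\circ\Phi$. The divergence of a unit field $w$ is the curvature of the integral curves of $iw$. Moreover, $\Phi$ maps the integral curves of $i\tilde w$ to those of $iw_h$. Therefore
$$|\operatorname{div}\tilde w-(\operatorname{div}w_h)\circ\Phi|\le C\sigma\big(1+|\operatorname{div}w_h|\circ\Phi\big).$$
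The same estimate holds for the gradients, by the chain rule.

The layer $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\sigma/2\}$ is mapped outside $\overline\Omega$. For small $h$, $\tilde w$ is therefore uniformly Lipschitz in this layer, and $\tilde w-g=O(\sigma)$ on $\partial\Omega$. Correcting the phase in the layer costs $O(\sigma)$. Let $h\to0$ and then $\sigma\to0$. This proves admissibility. Finiteness follows from (4.8). ∎

## 6. Changing the boundary datum on an annulus

The following result plays the role of Luckhaus's interpolation lemma [14].

**Proposition 6.1.** Let $\rho_n\to0$, $\delta_n\to\delta\in[0,1]$ and $A=A_{1/2,2}$. Suppose that $u_n\to\xi_\delta$ in $L^2(A)$ and that $F(u_n,A)$ is bounded. Choose one of the two boundary circles. Along a subsequence, there are $\hat u_n\in H^1(A)$, equal to $\xi_{\delta_n}$ near that circle and to $u_n$ near the other, such that
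$$F(\hat u_n,A)\le F(u_n,A)+o(1).$$

An ordinary cutoff gives no uniform bound, because walls of $u_n$ may cross the annulus. We mollify $u_n$ outside a square and absorb the resulting normal jump by solving a damped viscous equation. Its flux $e^{i\varphi}-\ell\nabla\varphi$ is suggested by the micromagnetic model of [16]. We first state this auxiliary step.

**Lemma 6.2.** There is an absolute constant $c_1>0$ with the following property. Let $L>2\rho$, and set
$$\mathfrak d(x)=\min(\rho,x_1,L-x_1)-x_2,\qquad\zeta=\min(1,\mathfrak d/\ell).$$
Let $\mathcal O=\{x_2>0,\ \mathfrak d>0\}$, a trapezoid with base $\Gamma$. Let $\xi$ be a unit field on $\mathcal O$ with first component at least $1/2$ and $|\nabla\xi|\le c_1/\rho$. Let $Z:\Gamma\to\mathbb R$ be measurable, with $|\xi\cdot e_2+Z|\le1$.

Then there are vector fields $Y\in H^1(\mathcal O)$, vanishing on $\partial\mathcal O\setminus\Gamma$, and $Y'\in L^2(\mathcal O)$ whose extensions by zero satisfy
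$$\operatorname{div}(Y+Y')=k+\zeta Z\,\mathcal H^1|_\Gamma,\qquad|(Y')^\ell|\le C,$$
with $k\in L^2(\mathcal O)$ and
$$\int_{\mathcal O}\Big(k^2+\kappa|\nabla Y|^2+\frac{q(\xi+Y)^2+|Y'|^2}{\varepsilon^2}\Big)+\frac1\rho\int_\Gamma|Y|^2\le C\int_\Gamma\frac{Z^2}{\mathfrak d+\ell}.\tag{6.1}$$

*Proof of Proposition 6.1, using Lemma 6.2.* The sequences $u_n$ and $\xi_{\delta_n}$ satisfy the same hypotheses. Denote by $u$ the one to be kept inside and by $\tilde u$ the other. Fix a small $b>0$. Below, $o(1)$ refers to $n\to\infty$.

*Step 1. Choice of a square.* Let $x_*$ range over a small fixed disc around $0$. Set
$$y(x)=|x-x_*|_\infty-1,\qquad\Gamma=\{y=0\},\qquad h_1=\rho^{21/20},$$
and let $h(x)=h_1+\min(y,b)^2$ for $0\le y\le2b$. Consider
$$\begin{aligned}X_1&=\int_{\{0<y<2b\}}\Big(1+\frac{o_h^2}{h^2}+\frac1{h^2}F(u,B_h(x))\Big)\Big|_{h=h(x)}dx,\\ X_2&=\sup\{h^{-1/3}o_h(x)^2:\ h_1\le h\le2b^2,\ |y(x)|\le2\sqrt h\},\\ X_3&=F(u,\{|y|<4\rho\})+\rho\int_\Gamma f(u)+\frac1\rho\int_\Gamma|u-u^{h_1}|^2,\\ X_4&=\sum_{x_0}\Big(|u-u^{h_1}|^2(x_0)+q(u(x_0))^2\ln\frac2\kappa+\int_{\Gamma\cap B_\rho(x_0)}\frac{|u(x)-u(x_0)|^2}{|x-x_0|}\Big).\end{aligned}$$
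The last sum runs over the corners of $\Gamma$. These quantities are defined for almost every $x_*$, and we estimate their means in $x_*$ by Fubini's theorem.

By (3.2), the mean of $X_1$ is at most
$$C\int_0^{2b}(1+\rho/h)^2dy\le Cb+C\rho^2h_1^{-3/2}+o(1)=Cb+o(1).$$
Again by (3.2), each dyadic range of $h$ contributes at most $Ch^{-1/3}h^{1/2}(1+\rho/h)^2\le Ch^{1/14}$ to the mean of $X_2$. This mean is thus at most $Cb^{1/7}$.

For $|z|\le\rho$, we have locally
$$\|u(\cdot+z)-u\|_2^2\le C\sqrt{\rho|z|}.$$
This follows from (3.1) if $|z|\ge\ell$, and from $\|\nabla u\|_2^2\le C/\kappa$ if $|z|<\ell$. Hence the mean of $X_3+X_4$ is at most $C\rho+C\sqrt{h_1/\rho}$.

By Markov's inequality, for small $b$ we can choose $x_*$ so that
$$X_1\le Cb+o(1),\qquad X_2\le1,\qquad X_3+X_4=o(1).$$
We can also require the same bounds for $\tilde u$, with $y$ replaced by $3b-y$.

*Step 2. A unit field outside the square.* On $\{0\le y\le2b\}$, let $U(x)=u^{h(x)}(x)$ and $\xi=U/|U|$. Since $X_2\le1$, we have $o_h\le h^{1/6}$, so $|U|\ge1/2$. From $|\nabla h|\le2\sqrt h$ and (3.3),
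$$|\operatorname{div}\xi|\le C\Big(|(\operatorname{div}u)^h|+\frac{o_h}h+\sqrt{\frac{o_h}h}\Big).$$
Also $\kappa|\nabla\xi|^2\le Ch^{-2}F(u,B_h(x))$. Hence
$$F(\xi,\{0<y<2b\})\le CX_1.$$
Using (3.3) once more, we find
$$|\nabla\xi|\le Ch_1^{-11/12}=o(1/\rho),\qquad|U-u^{2b^2}|\le C\int_0^{2b^2}s^{-11/12}ds\le Cb^{1/6}.$$
Thus $\xi$ is uniformly close to $\xi_\delta$ when $b$ is small and $n$ is large.

At each corner $x_0$, multiply $\xi$ by $\exp\big(i\alpha(1-|x-x_0|/\rho)_+\big)$, with $\alpha$ chosen so that $\xi(x_0)=u(x_0)/|u(x_0)|$. Since $X_4=o(1)$, we can take $\alpha=o(1)$. The bound $|\nabla\xi|=o(1/\rho)$ persists, and the energy changes by $o(1)$.

On $\Gamma\cap B_\rho(x_0)$, we now have
$$|u-\xi|\le|u-u(x_0)|+q(u(x_0))+o(1)\frac{|x-x_0|}\rho.$$
Elsewhere on $\Gamma$, we have $|u-\xi|\le2|u-u^{h_1}|+q(u)$. Note also that $\ell^{-1}\int_\Gamma q(u)^2\le4X_3$. Let $\mathfrak d$ be the minimum of $\rho$ and the distance to the corners. Then
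$$\int_\Gamma\frac{|u-\xi|^2}{\mathfrak d+\ell}+\frac1\ell\int_\Gamma q(u)^2=o(1).\tag{6.2}$$

*Step 3. Removing the jump.* On each side of $\Gamma$, rotate the coordinates so that $\{y>0\}$ lies above it. By (2.6), after possibly changing the sign of all fields, $\xi$ satisfies the hypotheses of Lemma 6.2. Apply that lemma with $\xi\cdot e_2+Z$ equal to the truncation of $u_2$ to $[-1,1]$. Since $|Z|\le|u-\xi|$, the right side of (6.1) is $o(1)$. The four trapezoids are disjoint.

Let $W=u$ for $y<0$ and $W=\xi+Y$ for $y>0$. Choose a cutoff $0\le\chi\le1$, equal to $1$ on $\{|y|\le2\rho\}$ and supported in $\{|y|\le3\rho\}$, with $|\nabla\chi|\le C/\rho$. Set
$$V=W+\chi(W^\ell-W),\qquad\hat W=V+(Y')^\ell .$$
We claim that
$$F(\hat W,\{|y|<3\rho\})\le Cb+o(1).\tag{6.3}$$

For $|z|\le\ell$, the piecewise $H^1$ field $W$ satisfies
$$\frac1{\varepsilon^2}\int_{|y|<3\rho}|W(\cdot+z)-W|^2\le C\kappa\int_{0<|y|<4\rho}|\nabla W|^2+\frac C\rho\int_\Gamma|u-\xi-Y|^2 .$$
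The right side is at most $Cb+o(1)$. Since $\kappa/\ell^2=\varepsilon^{-2}\ge\rho^{-2}$, this controls $\kappa\int|\nabla W^\ell|^2$, $\varepsilon^{-2}\int|W^\ell-W|^2$, and the terms containing $\nabla\chi$. Similarly, (6.1) gives $\kappa\int|\nabla(Y')^\ell|^2=o(1)$.

The singular part of $\operatorname{div}(W+Y')$ has density at most $q(u)+(1-\zeta)|Z|$ on $\Gamma$. After mollification, its squared $L^2$ norm is at most
$$\frac C\ell\int_\Gamma\big(q(u)^2+(1-\zeta)^2Z^2\big)=o(1),$$
by (6.2). The regular part is controlled by $X_1$, $X_3$ and (6.1).

For the potential, we have $q(V)\le q(W)^\ell+2q(W)+2|V-W|$. This follows from convexity if $|V|\ge1$, and from the triangle inequality otherwise. Since $(Y')^\ell$ is bounded, $q(\hat W)\le Cq(V)+C|(Y')^\ell|$. Together with (6.1), this proves (6.3).

*Step 4. Conclusion.* Perform the same construction for $\tilde u$, moving inward from $\{y=3b\}$. On $\{b<y<2b\}$, the two fields obtained are the normalizations of $u^{h_1+b^2}$ and $\tilde u^{h_1+b^2}$. They have the same $C^1$ limit. A normalized convex combination joins them at an additional cost $o(1)$.

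We have joined $u$ to $\tilde u$ in a strip of width $O(b)$, with energy at most $Cb+o(1)$. Let $b=b_n\to0$ slowly, and extract so that $x_*$ converges. On the side of the strip where $\xi_{\delta_n}$ is used, its energy converges to that of $\xi_\delta$, by (2.4). By lower semicontinuity, this limit is at most the lower limit of the energy of $u_n$ on the same side. The proposition follows. ∎

*Proof of Lemma 6.2.* Write $\xi=e^{i\varphi}$ with $|\varphi|\le\pi/3$. Let $T$ be the truncation to $[-\pi/2,\pi/2]$. For a large absolute constant $M$, set
$$P(x,s)=e^{iT(\varphi(x)+s)}-\xi(x),\qquad\Lambda=\frac1{\ell+\mathfrak d/M}.$$
Then $1/(2\rho)\le\Lambda\le1/\ell$ and $|\nabla\Lambda|\le2\Lambda^2/M$. Moreover, $\Lambda\ge1/(2\ell)$ on $\{\mathfrak d<\ell\}$.

Since $P$ is bounded, Schauder's fixed point theorem gives $\vartheta\in H^1(\mathcal O)$, vanishing on $\partial\mathcal O\setminus\Gamma$, such that
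$$\int_{\mathcal O}\big(\ell\nabla\vartheta-P(x,\vartheta)\big)\cdot\nabla\phi+\Lambda\vartheta\phi=\int_\Gamma Z\phi\tag{6.4}$$
for every $\phi$ in the same space.

First take $\phi=(\vartheta-\pi)_+$. Where $\phi>0$, we have $P=e_2-\xi$. Hence
$$\int_{\mathcal O}\ell|\nabla\phi|^2+(\Lambda\vartheta-\operatorname{div}\xi)\phi+\int_\Gamma(1-\xi\cdot e_2-Z)\phi=0.$$
For small $c_1$, every term is nonnegative, so $\vartheta\le\pi$. Likewise $\vartheta\ge-\pi$. Taking $\phi=\chi^2\vartheta$, with $\chi$ a cutoff at scale $\ell$, then gives
$$\sup_x\int_{\mathcal O\cap B_\ell(x)}|\nabla\vartheta|^2\le C.\tag{6.5}$$

Let $Q(x,s)=\int_0^sP(x,s')\,ds'$. For $|s|\le\pi$,
$$|P|\le|s|,\qquad|Q|\le s^2,\qquad|\nabla_xQ|\le C|\nabla\xi|s^2,\qquad Q\cdot e_2\ge cs^2 .$$
Take $\phi=\Lambda\vartheta$ in (6.4), and integrate $\Lambda P\cdot\nabla\vartheta$ by parts using $Q$. This yields
$$\begin{aligned}\int_{\mathcal O}(\Lambda^2\vartheta^2+\ell\Lambda|\nabla\vartheta|^2)+c\int_\Gamma\Lambda\vartheta^2\le{}&\int_\Gamma\Lambda Z\vartheta+C\int_{\mathcal O}(|\nabla\Lambda|+\Lambda|\nabla\xi|)\vartheta^2\\&+\int_{\mathcal O}\ell|\nabla\Lambda||\vartheta||\nabla\vartheta|.\end{aligned}$$
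For large $M$ and small $c_1$, the last two integrals are absorbed on the left. Thus
$$\int_{\mathcal O}(\Lambda^2\vartheta^2+\ell\Lambda|\nabla\vartheta|^2)+\int_\Gamma\Lambda\vartheta^2\le C\int_\Gamma\frac{Z^2}{\mathfrak d+\ell}.\tag{6.6}$$

Set $Y=\zeta P(x,\vartheta)$ and $Y'=-\ell\zeta\nabla\vartheta$. By (6.4), the divergence formula holds with
$$k=-\zeta\Lambda\vartheta+\nabla\zeta\cdot(P-\ell\nabla\vartheta).$$
We have $|\nabla Y|\le C(\Lambda|\vartheta|+|\nabla\vartheta|)$ and $q(\xi+Y)\le C|\vartheta|\mathbf 1_{\mathfrak d<\ell}$. Also $\ell^2/\varepsilon^2=\kappa\le2\ell\Lambda$. So (6.1) follows from (6.6). The bound on $(Y')^\ell$ follows from (6.5). ∎

## 7. Asymptotic expansion of the energy

Let $\rho_n\to0$ and $\delta_n\to\delta\in[0,1]$, and set
$$M_n=\min_{H^1_g}F(\cdot,\Omega)-DC_{\delta_n}\ln\frac1{\rho_n}.$$
In the next two proofs, we first pass to a subsequence realizing the upper or lower limit, and then extract freely.

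**Lemma 7.1.** For every admissible $(w,\mathbf z)$,
$$\limsup_n\big(M_n-DI_{\delta_n}(\rho_n^{-1/2})\big)\le\mathbb W_\delta(w,\mathbf z).$$

*Proof.* We may assume that the right side is finite. By Lemma 5.1, choose $r_k\to0$ such that each $w(z_j+r_k\cdot)$ converges to a rotation of $\xi_\delta$. Choose smooth unit fields $w_k$ on $\Omega_{r_k/2}$, equal to $g$ on $\partial\Omega$, with
$$\|w_k-w\|_{L^2}\le r_k/k,\qquad|F_0(w_k,\Omega_{r_k/2})-F_0(w,\Omega_{r_k/2})|\le1/k.$$
Let $k=k(n)\to\infty$ so slowly that $r_k\ge2\rho_n^{1/2}$, that $(C_{\delta_n}-C_\delta)\ln r_k\to0$, and that replacing $\delta$ by $\delta_n$ changes the energy of $w_k$ by $o(1)$.

Apply Proposition 6.1, after rescaling and rotation, in each $A_{r_k/2,2r_k}(z_j)$. At a cost $o(1)$, we make $w_k$ equal to a rotation of $\xi_{\delta_n}$ on the inner circle. Fill each inner disc with a rotated minimizer for $I_{\delta_n}(r_k/(2\rho_n))$. Since $I_{\delta_n}$ is nonincreasing, this competitor gives the bound. ∎

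**Lemma 7.2.** Let $u_n\to u_*$ and $\mathbf z$ be as in Lemma 5.3. For every sequence $R_n\to\infty$,
$$\liminf_n\big(M_n-DI_{\delta_n}(R_n)\big)\ge\mathbb W_\delta(u_*,\mathbf z).$$

*Proof.* Fix $j$. By Lemma 5.3, choose $\rho_n\ll s_n\ll\min(R_n\rho_n,r_0)$ such that $u_n(z_{n,j}+s_n\cdot)$ converges to a rotation of $\xi_\delta$. Proposition 6.1, applied with the outer circle, gives
$$F(u_n,B_{2s_n}(z_{n,j}))\ge C_{\delta_n}\ln\frac{2s_n}{\rho_n}+I_{\delta_n}(R_n)-o(1).$$

Let $\mathcal G_n$ be the function $\mathcal G$ of Section 4 centered at $z_{n,j}$. Let $\mathcal G^j$ be $\mathcal G_{u_*}$ centered at $z_j$. Along a subsequence, $\mathcal G_n(r's_n)\to\mathcal G_*$ for almost every $r'>2$, and $\mathcal G_n(r)\to\mathcal G^j(r)$ for almost every small $r$. By (4.8), inequality (4.6) applies and gives
$$F\big(u_n,A_{2s_n,r+\rho_n}(z_{n,j})\big)\ge C_{\delta_n}\ln\frac r{r's_n}+\mathcal G_*-\mathcal G^j(r)-o(1).$$
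Add these inequalities over $j$, use lower semicontinuity on the rest of $\Omega$, and let $r'\to2$. We obtain
$$\liminf_n\big(M_n-DI_{\delta_n}(R_n)\big)\ge F_0(u_*,\Omega_r)-DC_\delta\ln\frac1r+\sum_j(\mathcal G_*-\mathcal G^j(r)).$$
By Lemma 5.1, we can let $r\to0$ through permitted radii for which the last sum tends to zero. ∎

*Proof of Theorem 1.2.* Take $R_n=\rho_n^{-1/2}$. Lemmas 7.1 and 7.2 show that $\mathbb W_\delta(u_*,\mathbf z)$ is at most the renormalized energy of every admissible pair. Together with Lemma 5.3, this proves the theorem. ∎

*Proof of Theorem 1.1, item 2.* The preceding argument applies to every subsequence. It shows that $W_\delta$ is finite and that
$$M_n-DI_{\delta_n}(\rho_n^{-1/2})\to W_\delta.\tag{7.1}$$

We next prove that the core energy is approached uniformly. Given $\delta_n\to\delta$ and $R_n\to\infty$, choose auxiliary $\rho_n'\to0$ so small that
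$$I_{\delta_n}\big((\rho_n')^{-1/2}\big)\le I_{\delta_n}(\infty)+1/n.$$
Compare (7.1) with Lemma 7.2 for this auxiliary sequence. We find $I_{\delta_n}(R_n)-I_{\delta_n}(\infty)\to0$. Hence, for all sequences $\rho_n\to0$ and $\delta_n\to\delta$, (7.1) becomes
$$M_n-DI_{\delta_n}(\infty)\to W_\delta.\tag{7.2}$$

In particular, (7.2) holds at each fixed anisotropy in $[0,1)$. Given $\delta_n\to\delta$ with $\delta_n<1$, we can therefore choose $\rho_n\to0$ such that the left side of (7.2) is within $1/n$ of $W_{\delta_n}$. It follows that $W_{\delta_n}\to W_\delta$. Thus $W_\delta$ is continuous on $[0,1]$.

By (1.1) and (7.2),
$$m_{\varepsilon_n,\delta_n}-DC_{\delta_n}\ln\frac1{\rho_n}-D\gamma_{\delta_n}-W_{\delta_n}\to0$$
whenever $\rho_n\to0$ and $\delta_n$ converges. Since $[0,1]$ is compact, the convergence is uniform in $\delta$. The boundedness of $\gamma_\delta$ was proved in Section 4. ∎
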